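\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\otalg}{\otimes_{\mathrm{alg}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\vol}{\operatorname{vol}}
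\newcommand{\actson}{\curvearrowright}

\begin{document}

\begin{center}
{\LARGE\bf Orthogonal embeddings of free group factors\\[0.5ex]
and bi-Lipschitz random embeddings of free groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We prove that a II$_1$ factor $M$ with separable predual is nonamenable if and only if $L(\F_2) \ovt M$ contains a copy of $L(\F_2)$ that is orthogonal to $L(\F_2) \ot 1$. The copy can be chosen irreducible, and such that the only sequences asymptotically commuting with it are the central sequences of $M$. This strengthens the measure equivalence embedding theorem of Berendschot and Vaes. We also prove that the unitary group of every nonamenable II$_1$ factor contains an invariant random copy of $\F_2$ that is exactly orthonormal.

\smallskip\noindent
For every compactly generated, nonamenable, locally compact second countable group, we construct a weakly mixing, stably strongly ergodic measure equivalence embedding of $\F_2$ whose cocycle is bi-Lipschitz.
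\end{abstract}

\section{Introduction}

A countable nonamenable group $G$ need not have a nonabelian free subgroup, but it always has a random one. By the theorem of Gaboriau and Lyons \cite{GL07}, there are a probability measure preserving (pmp) action $\F_2 \actson X$ and a $1$-cocycle $\om : \F_2 \times X \to G$ such that $g \mapsto \om(g,x)$ is injective for a.e.\ $x$. Gheysens and Monod \cite{GM15} obtained a measure equivalence (ME) embedding of $\F_2$ into each nonamenable locally compact second countable (lcsc) group. Berendschot and Vaes then showed that independent random labels on the edges of the Cayley tree already give such an embedding, and that it is weakly mixing and stably strongly ergodic \cite[Theorem A]{BV22}. They also defined ME embeddings of finite von Neumann algebras and found one of $L(\F_2)$ into each nonamenable II$_1$ factor \cite[Theorem B]{BV22}. An extension of the latter theorem to noninjective von Neumann algebras, due to Roydor, is reported in \cite{JW26}.

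One cannot replace ME embeddings by actual embeddings here. Jiang and Wu \cite{JW26} recently proved that $L(\F_2)$ does not embed into the factor $L(F)$ of Thompson's group, which is nonamenable by \cite{OAI26}. We study how much more than an ME embedding is true in general.

Up to amplification, an ME embedding of $A$ into $M$ is an embedding $\al : A \to P \ovt M$, with $P$ an auxiliary tracial von Neumann algebra, for which the $A$-$P$-bimodule $L^2(P \ovt M)$ is coarse. This makes the joint distribution of $\al(A)$ and $P \ot 1$ absolutely continuous with respect to the product trace. We call $\al$ \emph{orthogonal} if the joint distribution is equal to the product trace, that is,
\begin{equation}\label{eq.orth}
(\id \ot \tau)\al(x) = \tau(x) 1 \quad\text{for all $x \in A$.}
\end{equation}
Equivalently, $\al(A)$ and $P \ot 1$ are orthogonal in the sense of Popa \cite{Pop83}. Condition \eqref{eq.orth} occurs in \cite[Lemma 5.11]{BV22} as a sufficient condition for being an ME embedding. It is the one-sided form of the von Neumann orbit equivalence of Ishan and Wu \cite{IW24}. Our main result shows that \eqref{eq.orth} can always be achieved, with $L(\F_2)$ itself as the auxiliary algebra, and together with the counterparts of both ergodicity properties in \cite[Theorem A]{BV22}.

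\begin{letterthm}\label{thm.A}
Let $(M,\tau)$ be a tracial von Neumann algebra with separable predual and without amenable direct summand, for instance a nonamenable II$_1$ factor. Put $P = L(\F_2)$. There is a trace preserving embedding $\al : L(\F_2) \to P \ovt M$ with the following properties, in which $N \supset M$ is an arbitrary tracial von Neumann algebra.
\begin{enumerate}
\item It is orthogonal: $(\id \ot \tau)\al(x) = \tau(x)1$ for all $x \in L(\F_2)$.
\item It is weakly mixing: $\al(L(\F_2))' \cap (P \ovt N) = 1 \ot (M' \cap N)$. In particular, $\al$ is irreducible when $M$ is a factor.
\item It is stably strongly ergodic: if a bounded sequence $x_n \in P \ovt N$ asymptotically commutes with $\al(L(\F_2))$, then $z_n = (\tau \ot \id)(x_n)$ asymptotically commutes with $M$ and $\|x_n - 1 \ot z_n\|_2 \to 0$.
\end{enumerate}
Conversely, if a tracial von Neumann algebra $M$ admits an orthogonal embedding $L(\F_2) \to P \ovt M$ for some tracial $P$, then $M$ has no amenable direct summand.
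\end{letterthm}

The proof is given in Section \ref{sec.A}. By the last statement, the hypothesis on $M$ cannot be weakened. Point 1 obviously passes to every $P$ that contains $L(\F_2)$. On the other hand, for $M = L(F)$ it fails whenever $P$ is amenable, and also for the nonamenable factor $P = L(F)$, by \cite[Corollary 5.4]{JW26}. The auxiliary algebra in \cite{BV22} is a Bernoulli crossed product of $\F_2$, which does not embed into $L(\F_2)$ by \cite{OP07}. We do not settle the question, also left open in \cite{JW26}, whether every full II$_1$ factor contains $L(\F_2)$. None of our proofs uses \cite{JW26} or \cite{OAI26}.

Orthogonality can also be achieved with classical randomness. Throughout, $\F_2 \actson (X,\mu)$ denotes the Bernoulli action on $[0,1]^{\F_2}$.

\begin{letterthm}\label{thm.B}
A tracial von Neumann algebra $(M,\tau)$ with separable predual has no amenable direct summand if and only if there is a $1$-cocycle $\om : \F_2 \times X \to \cU(M)$ such that, for a.e.\ $x \in X$, the unitaries $(\om(g,x))_{g \in \F_2}$ are orthonormal in $L^2(M)$.
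\end{letterthm}

For a cocycle with values in $G \subset \cU(L(G))$, orthonormality is the same as injectivity. So Theorem \ref{thm.B} extends the random free subgroups of Gaboriau and Lyons from group factors to all nonamenable II$_1$ factors. The conclusion obtained in \cite{BV22} is that $\sum_g |\tau(\om(g,x))|^2 < \infty$. If $\om$ could be taken independent of $x$, we would have $L(\F_2) \subset M$.

Returning to groups, we show that the ergodicity properties in \cite[Theorem A]{BV22} are compatible with uniform control of the geometry.

\begin{letterthm}\label{thm.C}
Let $G$ be a nonamenable lcsc group that is generated by a compact symmetric neighborhood $S$ of $e$, with word length $\ell$. There are a $1$-cocycle $\om : \F_2 \times X \to G$ and a constant $L$ such that the following holds.
\begin{enumerate}
\item For all $g \in \F_2$ and a.e.\ $x \in X$, we have $|g| \leq \ell(\om(g,x)) \leq L |g|$.
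\item The action of $\F_2 \times G$ on $X \times G$ given by $(g,k) \cdot (x,h) = (g \cdot x, \om(g,x) h k^{-1})$ is a weakly mixing and stably strongly ergodic ME embedding of $\F_2$ into $G$.
\end{enumerate}
\end{letterthm}

For finitely generated groups, the closest results are the bi-Lipschitz trees of Benjamini and Schramm \cite{BS97}, which are not invariant, and the injective Lipschitz random embeddings of Kun \cite{Kun13}. Theorems \ref{thm.B} and \ref{thm.C} are proven in Section \ref{sec.cocycles}. In both we follow Kun's idea of running the Moser--Tardos algorithm \cite{MT09} equivariantly.

Our starting point is always the random labeling of \cite{BV22}. For Theorem \ref{thm.A} we make the labels freely independent. An argument in the style of the Haagerup inequality for free products \cite{RX05} then shows that \eqref{eq.orth} holds up to an error that is small and summable in operator norm. The main new step is to remove this error. Errors add up under direct sums, and we show that every small error can be approximately produced in any corner of $M$. We can therefore fill up $M$ with a sequence of corners, each of which nearly cancels the error left by the previous ones. A finite dimensional relative of this step is Watrous' theorem \cite{Wat08} that unital channels close to the completely depolarizing channel are mixed unitary.

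\section{Preliminaries}

All traces are denoted by $\tau$. A corner $pMp$ carries the restriction of $\tau$, which we do not renormalize. A sequence $x_n$ \emph{asymptotically commutes} with a set if $\|[x_n,y]\|_2 \to 0$ for each $y$ in that set. We write $\Gamma = \F_2$, with free generators $a,b$ and word length $|g|$.

\subsection{Orthogonal embeddings and ME embeddings}

A unital normal embedding $\al : A \to P \ovt M$ defines an ME embedding of $A$ into $M$ if the left action of $\al(A)$ and the right action of $P \ot 1$ on $L^2(P \ovt M)$ extend to a normal representation of $A \ovt P\op$. Orthogonal embeddings have this property \cite[Lemma 5.11]{BV22}. An algebra that admits an ME embedding into an amenable algebra is amenable \cite[Proposition 5.7]{BV22}.

\begin{lemma}\label{lem.converse}
If $\al : L(\Gamma) \to P \ovt M$ is orthogonal, then $M$ has no amenable direct summand.
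\end{lemma}
\begin{proof}
For a nonzero central projection $z \in M$, the space $L^2(P \ovt Mz)$ is a subbimodule of $L^2(P \ovt M)$. Since $L(\Gamma)$ is a factor, $\al(\,\cdot\,)(1 \ot z)$ is faithful, and so it is an ME embedding of $L(\Gamma)$ into $Mz$. Thus $Mz$ is nonamenable.
\end{proof}

\subsection{Random unitaries}

For a Borel map $u$ from a standard probability space to $\cU(pMp)$, put
$$\rho(u) = \Bigl\| \int u(y) \ot \overline{u(y)} \, dy \Bigr\|_{M \ovt M\op} \leq 1 \; .$$
This is the norm of the map $T \mapsto \int u(y) T u(y)^* \, dy$ on the Hilbert--Schmidt operators on $L^2(pMp)$. We have $\rho(u^*) = \rho(u)$, and $\rho(uu') \leq \rho(u)\rho(u')$ when $u$ and $u'$ are independent. We call $u$ \emph{simple} if it takes finitely many values.

We need two facts from \cite[Lemmas 2.2 and 2.4]{Haa83}, the first of which is due to Connes \cite{Con76} for factors. Every nonamenable finite von Neumann algebra contains a nonzero central projection $z$ and unitaries $u_1,\ldots,u_n$ with $\|\sum_i zu_i \ot \overline{zu_i}\| < n$. Next, finite families of operators satisfy
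\begin{equation}\label{eq.CS}
\Bigl\|\sum_i x_i \ot \overline{y_i}\Bigr\|^2 \leq \Bigl\|\sum_i x_i \ot \overline{x_i}\Bigr\| \; \Bigl\|\sum_i y_i \ot \overline{y_i}\Bigr\| \; .
\end{equation}

\begin{lemma}\label{lem.rho}
Let $M$ be a tracial von Neumann algebra without amenable direct summand.
\begin{enumerate}
\item Let $p,p' \in M$ be orthogonal projections. If $u,u'$ are simple maps from the same probability space to $\cU(pMp)$ and $\cU(p'Mp')$, then $\rho(u+u') = \max\{\rho(u),\rho(u')\}$.
\item For every nonzero projection $p \in M$ and $\delta > 0$, there are a nonzero projection $p' \leq p$ with $\tau(p-p') < \delta$ and a simple map $u : [0,1] \to \cU(p'Mp')$ with $\rho(u) < \delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
1.\ The operator defining $\rho(u+u')$ is a direct sum of four terms. The two mixed terms are estimated by \eqref{eq.CS}.

2.\ All nonzero corners of $M$ are nonamenable. So every nonzero projection majorizes a nonzero projection $z$ that admits a simple map $u$ to $\cU(zMz)$ with $\rho(u) < 1$. Multiplying independent copies of $u$, we may assume that $\rho(u) < \delta$. By maximality, $p$ is a sum of such projections $z$. Take a large finite partial sum and use 1.
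\end{proof}

\subsection{Cocycles and ME embeddings of groups}\label{sec.prelim-cocycles}

A \emph{$1$-cocycle} with values in a Polish group $\cG$ is a Borel map $\om : \Gamma \times X \to \cG$ such that $\om(gh,x) = \om(g,h \cdot x)\om(h,x)$ a.e. It can be prescribed freely on $a$ and $b$.

When $\cG = G$ is lcsc, let $\Gamma \times G$ act on $\Omega = X \times G$ as in Theorem \ref{thm.C}. This action is an \emph{ME embedding} if $\Gamma \actson \Omega$ has a fundamental domain. It is \emph{weakly mixing}, resp.\ \emph{stably strongly ergodic}, if $G \actson (\Gamma \backslash \Omega) \times Z$ is ergodic, resp.\ strongly ergodic, for every pmp action $G \actson Z$ with the same property. The action $G \actson (\Gamma \backslash \Omega) \times Z$ is ergodic, resp.\ strongly ergodic, if and only if the skew product
\begin{equation}\label{eq.skew}
\Gamma \actson X \times Z : g \cdot (x,z) = (g \cdot x, \om(g,x) \cdot z)
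\end{equation}
is. For ergodicity this is immediate, and for strong ergodicity it is \cite[Proposition 2.4]{BV22}, applied to $\Omega \times Z$.

We use the random strong ergodicity theorem of \cite{BV22} in the following uniform version.

\begin{lemma}\label{lem.BV}
For every $\theta > 0$, there is a $\delta > 0$ with the following property. If $\cH$ is a separable Hilbert space, $\varphi_a,\varphi_b : [0,1] \to \cU(\cH)$ are Borel maps and $\zeta \in L^2(X,\cH)$ is a unit vector with
$$\int_X \|\zeta(s \cdot x) - \varphi_s(x_e)\zeta(x)\|^2 \, d\mu(x) \leq \delta^2 \quad\text{for $s \in \{a,b\}$,}$$
then $\|\int_X \zeta \, d\mu\|^2 \geq 1-\theta$.
\end{lemma}
\begin{proof}
For fixed $\cH$ and $\varphi_s$, \cite[Lemma 3.5]{BV22} says that $\|\zeta_n - \int \zeta_n\|_2 \to 0$ for every sequence of unit vectors for which the displayed integrals tend to zero. If the lemma were false, we could apply this to the direct sum of a sequence of counterexamples with $\delta = 1/n$ and get a contradiction.
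\end{proof}

\section{Orthogonal embeddings of the free group factor}\label{sec.A}

Fix $M$ as in Theorem \ref{thm.A}. We view $\Gamma$ as a subgroup of the free group $\Lambda$ on three generators $a,b,c$. The generator $c$ is only needed in Proposition \ref{prop.prescribe}.

\subsection{Representations with freely independent labels}

Let $Y = [0,1] \times \{0,1\}^\N$, with the product of the uniform measures. Its points are written as $y = (t,\sigma)$. Define
$$D = L^\infty\bigl((\{\pm 1\} \times Y)^{\{a,b,c\}}\bigr) \; ,$$
with the uniform measure on $\{\pm 1\}$, and denote the coordinates by $(\chi_s,y_s)$. We realize $P = L(\F_2)$ as the free product $D_1 * D_2$ of two copies of $D$.

A \emph{reduced word} is a nonempty product of trace zero elements taken alternately from $D_1$ and $D_2$. Let $\cL_j \subset L^2(P)$ be the closed span of the reduced words that start in $D_j$, so that $L^2(P) = \C 1 \oplus \cL_1 \oplus \cL_2$. Given a Hilbert space $\cH$, let $Q_j$ be the projection of $L^2(P) \ot \cH$ onto $\cL_j \ot \cH$. Left multiplication by a trace zero element of $D_j$ maps $\cL_j^\perp$ into $\cL_j$. Hence,
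\begin{equation}\label{eq.compress}
Q_j^\perp \, T \, Q_j^\perp = Q_j^\perp \, \bigl(1 \ot (\tau \ot \id)(T)\bigr) \quad\text{for all $T \in D_j \ovt B(\cH)$.}
\end{equation}

Let $p \in M$ be a projection and $u : Y \to \cU(pMp)$ a Borel map. For $s \in \{a,b,c\}$, consider the unitary $U_s = \chi_s \, u(y_s)$ in $D \ovt pMp$ and its copies $U_{j,s} \in D_j \ovt pMp$. Define the group homomorphism
$$\pi_u : \Lambda \to \cU(P \ovt pMp) : \pi_u(s) = U_{1,s} \, U_{2,s}^* \; .$$

The decomposition into creation, preservation and annihilation operators in the next proof is the one behind the Khintchine inequalities of \cite{RX05}.

\begin{lemma}\label{lem.decay}
For all $g \in \Lambda \setminus \{e\}$ and $x,z \in pMp$, we have $(\tau \ot \id)\pi_u(g) = 0$ and
$$\bigl\| (\id \ot \tau)\bigl((1 \ot z^*) \pi_u(g) (1 \ot x)\bigr) \bigr\| \leq (4|g|+1) \, \rho(u)^{|g|/2} \, \|x\|_2 \, \|z\|_2 \; .$$
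\end{lemma}
\begin{proof}
Write $\rho = \rho(u)$. Substitute the definition of $\pi_u$ in the reduced expression of $g$, and merge neighboring factors that belong to the same $D_j \ovt pMp$. We get $\pi_u(g) = W_1 \cdots W_m$, where $|g|+1 \leq m \leq 2|g|$, where $W_k \in D_{j_k} \ovt pMp$ with $j_k \neq j_{k+1}$, and where each $W_k$ is a copy of $U_s$, of $U_s^*$, or of $U_s^* U_{s'}$ with $s \neq s'$. Thus $\rho(W_k) \leq \rho$. Because of the signs $\chi_s$, also $(\tau \ot \id)(W_k) = 0$. The first statement follows by freeness.

Take $\cH = L^2(pMp)$. By \eqref{eq.compress}, $Q_{j_k}^\perp W_k Q_{j_k}^\perp = 0$. So $W_k = W_k^+ + W_k^0 + W_k^-$, where
$$W_k^+ = W_k Q_{j_k}^\perp = Q_{j_k} W_k Q_{j_k}^\perp \; , \quad W_k^0 = Q_{j_k} W_k Q_{j_k} \; , \quad W_k^- = Q_{j_k}^\perp W_k = Q_{j_k}^\perp W_k Q_{j_k} \; .$$
Since $Q_1 Q_2 = 0$, a product vanishes if $W_k^0$ or $W_k^-$ is followed by $W_{k+1}^+$ or $W_{k+1}^0$. Therefore,
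\begin{equation}\label{eq.expand}
\pi_u(g) = \sum_{k=0}^m W_1^+ \cdots W_k^+ \, W_{k+1}^- \cdots W_m^- + \sum_{k=1}^m W_1^+ \cdots W_{k-1}^+ \, W_k^0 \, W_{k+1}^- \cdots W_m^- \; .
\end{equation}

Define $R_x : L^2(P) \to L^2(P) \ot \cH$ by $R_x \xi = \xi \ot x$. We have to estimate $\|R_z^* \pi_u(g) R_x\|$. Note that $R_z R_z^* = 1 \ot T_z$, where $T_z$ is positive and has Hilbert--Schmidt norm $\|z\|_2^2$. The positive map $\Psi_k(T) = (\tau \ot \id)(W_k^* (1 \ot T) W_k)$ has norm at most $\rho$ on the Hilbert--Schmidt operators. By \eqref{eq.compress},
$$(W_k^+)^* (1 \ot T) W_k^+ \leq 1 \ot \Psi_k(T) \quad\text{for all $T \geq 0$.}$$
Iterating, and bounding the operator norm by the Hilbert--Schmidt norm, we get that
$$\|R_z^* W_1^+ \cdots W_k^+\|^2 \leq \|\Psi_k \cdots \Psi_1(T_z)\| \leq \rho^k \|z\|_2^2 \; .$$
Applying the same argument to the adjoints gives $\|W_{k+1}^- \cdots W_m^- R_x\|^2 \leq \rho^{m-k} \|x\|_2^2$. So each of the $2m+1$ terms in \eqref{eq.expand} contributes at most $\rho^{(m-1)/2} \|x\|_2 \|z\|_2$.
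\end{proof}

Since $\Lambda$ has $6 \cdot 5^{n-1}$ elements of length $n$, the sum
$$\kappa(\rho) = \sum_{g \in \Lambda \setminus \{e\}} (4|g|+1) \, \rho^{|g|/2}$$
is finite for $\rho < 1/25$ and tends to zero as $\rho \to 0$.

The following is a free analogue of \cite[Lemma 3.5]{BV22}. We prove it by the argument with which Murray and von Neumann showed that $L(\F_2)$ does not have property Gamma.

\begin{lemma}\label{lem.ergodic}
Let $u : Y \to \cU(M)$ be a Borel map. Assume that the essential range of $(y,y') \mapsto u(y)u(y')^*$, taken w.r.t.\ $\|\cdot\|_2$, generates $M$. Let $N \supset M$ be tracial and let $x_n \in P \ovt N$ be a bounded sequence that asymptotically commutes with $\pi_u(a)$ and $\pi_u(b)$. Then $z_n = (\tau \ot \id)(x_n)$ asymptotically commutes with $M$ and $\|x_n - 1 \ot z_n\|_2 \to 0$.
\end{lemma}
\begin{proof}
Take $\cH = L^2(N)$. For $s \in \{a,b\}$, let $\cL_{j,s} \subset \cL_j$ be the closed span of the reduced words whose first letter is $\chi_s$ times a function of $(y_a,y_b,y_c)$. Let $Q_{j,s}$ be the projection onto $\cL_{j,s} \ot \cH$. Then $Q_{j,a}$ and $Q_{j,b}$ are orthogonal subprojections of $Q_j$.

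If $\xi \in \cL_1 \ot \cH$, then $U_{1,s} U_{2,s}^* \xi$ only involves words in $\cL_{1,s}$ of length at least $3$. Multiplying such a word on the right by two letters does not affect its first letter. So conjugation by $\pi_u(s)$ maps $\cL_1 \ot \cH$ into $\cL_{1,s} \ot \cH$. Likewise, conjugation by $\pi_u(s)^*$ maps $\cL_2 \ot \cH$ into $\cL_{2,s} \ot \cH$. It follows that
$$\|Q_j x_n\|_2 \leq \|Q_{j,s} x_n\|_2 + \|[x_n,\pi_u(s)]\|_2 \; .$$
For one of the two values of $s$, we have $\|Q_{j,s} x_n\|_2 \leq 2^{-1/2} \|Q_j x_n\|_2$. So $\|Q_j x_n\|_2 \to 0$ for $j = 1,2$, which means that $\|x_n - 1 \ot z_n\|_2 \to 0$.

The multiplication map $L^2(D_1) \ot L^2(D_2) \to L^2(P)$ is isometric, so that
$$\int_{Y \times Y} \|[u(y)u(y')^*,z_n]\|_2^2 \, dy \, dy' = \|[\pi_u(a),1 \ot z_n]\|_2^2 \to 0 \; .$$
Let $w$ belong to the essential range and let $\delta > 0$. Restricting the integral to the nonnull set where $\|u(y)u(y')^* - w\|_2 < \delta$, we find that $\limsup_n \|[w,z_n]\|_2 \leq 2\delta \sup_n \|z_n\|$. So the bounded sequence $z_n$ asymptotically commutes with a set of unitaries generating $M$, and hence with $M$.
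\end{proof}

\subsection{Construction of representations with a prescribed defect}

Let $\cE$ be the real Banach space of all maps $K : \Gamma \setminus \{e\} \to P$ satisfying
$$K(g^{-1}) = K(g)^* \; , \quad \tau(K(g)) = 0 \; , \quad \|K\| := \sum_{g \neq e} \|K(g)\| < \infty \; .$$

\begin{definition}
A \emph{model} on a projection $p \in M$ is a pair $(u,V)$, where $u : Y \to \cU(pMp)$ is a simple map with $\rho(u) < 1/25$ and $V$ is a unitary in $P \otalg pMp$. Its \emph{defect} is the map
$$K_{u,V}(g) = (\id \ot \tau)(V^* \pi_u(g) V) \; , \quad g \in \Gamma \setminus \{e\} \; .$$
\end{definition}

\begin{lemma}\label{lem.models}
Let $(u,V)$ be a model on $p$.
\begin{enumerate}
\item The defect $K_{u,V}$ belongs to $\cE$.
\item If $(u',V')$ is a model on a projection orthogonal to $p$, then $(u+u',V+V')$ is a model, with defect $K_{u,V} + K_{u',V'}$.
\item If $u_k : Y \to \cU(pMp)$ are simple and $\sup_y \|u_k(y) - u(y)\| \to 0$, then $(u_k,V)$ is a model for large $k$ and $\|K_{u_k,V} - K_{u,V}\| \to 0$.
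\end{enumerate}
\end{lemma}
\begin{proof}
Write $V$ as a finite sum $\sum_i d_i \ot x_i$. By Lemma \ref{lem.decay}, we have $\tau(K_{u,V}(g)) = (\tau \ot \tau)\pi_u(g) = 0$ and
$$\|K_{u,V}(g)\| \leq \Bigl(\sum_i \|d_i\| \, \|x_i\|_2\Bigr)^2 (4|g|+1) \, \rho(u)^{|g|/2} \; .$$
This proves 1. It also proves 3 by dominated convergence, because $\rho(u_k) \to \rho(u)$ and $\|\pi_{u_k}(g) - \pi_u(g)\| \to 0$ for each $g$. Finally, 2 follows from Lemma \ref{lem.rho} and the equality $\pi_{u+u'} = \pi_u + \pi_{u'}$.
\end{proof}

\begin{proposition}\label{prop.prescribe}
Let $p \in M$ be a nonzero projection, let $K \in \cE$ with $\|K\| \leq \tau(p)/4$ and let $\delta > 0$. There are a projection $p' \leq p$ with $\tau(p-p') < \delta$ and a model $(u,V)$ on $p'$ such that $\|K_{u,V} - K\| < \delta$ and such that $u(t,\sigma)$ only depends on $t$.
\end{proposition}
\begin{proof}
For $h \in \Gamma \setminus \{e\}$ and $d \in P$ with $\tau(d) = 0$, let $[h;d] \in \cE$ be the map with value $d$ at $h$, value $d^*$ at $h^{-1}$ and value $0$ elsewhere. Its norm is $2\|d\|$.

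We first reduce to the case where
\begin{equation}\label{eq.special}
K = \frac{\tau(p)}{8} \, [h \, ; v - w^* v w] \quad\text{with $v,w \in \cU(P)$.}
\end{equation}
By Dixmier's averaging theorem, the norm closed convex hull of $\{v - w^* v w \mid v,w \in \cU(P)\}$ contains $v - \tau(v)1$ for all $v \in \cU(P)$. By the Russo--Dye theorem, it then contains all trace zero contractions. So the closed convex hull of the elements \eqref{eq.special} contains the ball of radius $\tau(p)/4$ in $\cE$. Given a finite convex combination of such elements, with weights $t_i > 0$, write $p = \sum_i p_i$ with $\tau(p_i) = t_i \tau(p)$. This is possible because $M$ is of type II$_1$. By Lemma \ref{lem.models}, we may treat the $p_i$ separately and add up the resulting models.

So assume \eqref{eq.special}. Write $p$ as the sum of two equivalent projections and apply Lemma \ref{lem.rho} to one of them. We find $p' \leq p$, an identification $p'Mp' = M_2(M_0)$ and a simple map $u_0 : [0,1] \to \cU(M_0)$, with $\tau(p-p')$ and $\rho(u_0)$ as small as we wish. Here $M_0$ is a corner of $M$ whose unit has trace $\tau(p')/2$. View $u_0$ as a map on $Y$, and put $\pi = \pi_{u_0}$ and $u = \operatorname{diag}(u_0,u_0)$. Then $\rho(u) = \rho(u_0)$.

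For any two unitaries $x,y$, the matrix
$$H(x,y) = \frac{1}{\sqrt{2}} \begin{pmatrix} 1 & y \\ x & -xy \end{pmatrix}$$
is unitary. Define $V_1 = H(\pi(c),\pi(h^{-1}))$ and $V = V_1 \, H(v \ot 1,w \ot 1)$. Since $u_0$ is simple, $V$ belongs to $P \otalg p'Mp'$. For $g \in \Gamma \setminus \{e\}$, we have
$$T(g) := V_1^* \pi_u(g) V_1 = \frac{1}{2} \begin{pmatrix} \pi(g) + \pi(c^{-1}gc) & \pi(gh^{-1}) - \pi(c^{-1}gch^{-1}) \\ \pi(hg) - \pi(hc^{-1}gc) & \pi(hgh^{-1}) + \pi(hc^{-1}gch^{-1}) \end{pmatrix} .$$
Writing $H = H(v,w)$, we also have
$$K_{u,V}(g) = \sum_{i,j,k=1}^2 H_{ik}^* \; (\id \ot \tau)(T(g)_{ij}) \; H_{jk} \; .$$
Each of the eight group elements in $T(g)$ is an injective function of $g$. Because $c^{-1}gc \notin \Gamma$, they all differ from $e$, except for $gh^{-1}$ when $g = h$ and $hg$ when $g = h^{-1}$. By Lemma \ref{lem.decay}, the terms with a nontrivial group element contribute at most $4\kappa(\rho(u_0))$ to $K_{u,V}$, measured by the sum over $g$ of the operator norms. The exceptional term at $g = h$ contributes
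$$\frac{1}{2} \cdot \frac{\tau(p')}{2} \, \bigl(H_{11}^* H_{21} + H_{12}^* H_{22}\bigr) = \frac{\tau(p')}{8} \, (v - w^* v w) \; ,$$
and the one at $g = h^{-1}$ contributes the adjoint. Altogether,
$$\|K_{u,V} - K\| \leq 4\kappa(\rho(u_0)) + \tau(p-p')/2 \; ,$$
which can be made smaller than $\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.A}}

\begin{proof}[Proof of Theorem \ref{thm.A}]
The converse statement is Lemma \ref{lem.converse}. To construct $\al$, fix self-adjoint contractions $m_n \in M$ such that every self-adjoint contraction in $M$ is a $\|\cdot\|_2$-limit of a subsequence. We inductively define increasing projections $q_n \in M$ and models $(u_n,V_n)$ on $q_n$ satisfying
\begin{equation}\label{eq.induction}
0 < \tau(1-q_n) \leq (9/16)^n \quad\text{and}\quad \|K_{u_n,V_n}\| < \tau(1-q_n)/8 \; .
\end{equation}
We start with $q_0 = 0$ and the zero model.

Given the data at stage $n-1$, choose $p \leq 1 - q_{n-1}$ with $\tau(p) = \tau(1-q_{n-1})/2$. Apply Proposition \ref{prop.prescribe} with $K = -K_{u_{n-1},V_{n-1}}$ and $\delta = \tau(p)/8$. This gives $p' \leq p$ and a model $(u'_n,V'_n)$ on $p'$. Put $q_n = q_{n-1} + p'$ and $V_n = V_{n-1} + V'_n$. Then $\tau(p) \leq \tau(1-q_n) \leq 9\tau(p)/8$, and the defect of $(u_{n-1}+u'_n,V_n)$ has norm less than $\tau(p)/8$. So this model satisfies \eqref{eq.induction}.

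To obtain ergodicity in the limit, we slightly mix the corners used so far. Define
$$r_n(\sigma) = \exp(i \delta_n \sigma_n \, q_n m_n q_n) \in \cU(M) \quad\text{and}\quad u_n(t,\sigma) = r_n(\sigma) \, \bigl(u_{n-1}(t,\sigma) + u'_n(t)\bigr) \; .$$
By Lemma \ref{lem.models}, we can take $0 < \delta_n < 2^{-n}$ so small that $(u_n,V_n)$ is a model on $q_n$ that still satisfies \eqref{eq.induction}. This completes the induction.

Since $q_n \to 1$, the orthogonal sums $V = \sum_n V'_n \in P \ovt M$ and $u'(t) = \sum_n u'_n(t) \in M$ are unitaries. The products $r_n(\sigma) \cdots r_1(\sigma)$ converge uniformly to a norm continuous map $r : \{0,1\}^\N \to \cU(M)$. Put $u(t,\sigma) = r(\sigma) u'(t)$. Because $r_k (1-q_k) = 1-q_k$, we have
$$u_n = r_n \cdots r_1 \, (u'_1 + \cdots + u'_n) \; .$$
So $u_n \to u$ in $\|\cdot\|_2$, uniformly on $Y$. It follows that $V_n^* \pi_{u_n}(g) V_n \to V^* \pi_u(g) V$ in $\|\cdot\|_2$ for each $g$. By \eqref{eq.induction},
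$$(\id \ot \tau)(V^* \pi_u(g) V) = \lim_n K_{u_n,V_n}(g) = 0 \quad\text{for all $g \in \Gamma \setminus \{e\}$.}$$
In particular, these unitaries have trace zero. So $g \mapsto V^* \pi_u(g) V$ extends to a trace preserving embedding $\al : L(\Gamma) \to P \ovt M$. By normality, $\al$ is orthogonal, which proves 1.

The essential range of $(t,t') \mapsto u'(t)u'(t')^*$ contains $1$, the map $r$ is continuous, and the measure on $\{0,1\}^\N$ has full support. Therefore, the essential range of $(y,y') \mapsto u(y)u(y')^*$ contains $r(\sigma)r(\sigma')^*$ for all $\sigma,\sigma'$. Taking $\sigma' = 0$ and $\sigma$ with a single nonzero entry, it contains all $\exp(i\delta_n q_n m_n q_n)$. Since $0 < \delta_n < 1$ and $q_n \to 1$, these unitaries generate $M$.

Now let $x_n$ be as in 3. By Lemma \ref{lem.ergodic}, we have $\|V x_n V^* - 1 \ot z'_n\|_2 \to 0$ for a bounded sequence $z'_n \in N$ that asymptotically commutes with $M$. Then $1 \ot z'_n$ asymptotically commutes with $P \ovt M$, and in particular with $V$. So $\|x_n - 1 \ot z'_n\|_2 \to 0$, and thus also $\|z_n - z'_n\|_2 \to 0$. This proves 3. Taking constant sequences gives 2.
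\end{proof}

\section{Cocycles for the Bernoulli action}\label{sec.cocycles}

With independent labels, every pattern of positive probability occurs somewhere in the tree. To get estimates that hold for a.e.\ $x$, we first remove the unwanted patterns.

\subsection{A local lemma for cocycles}

The following is an instance of the equivariant Lov\'asz local lemma of \cite{Kun13,Ber16}. We include the witness tree argument of \cite{MT09}, because we need the estimate in point 2.

\begin{lemma}\label{lem.LLL}
Let $\nu$ be a probability measure on a Polish group $\cG$, let $E_n \subset \cG$ be symmetric Borel sets and let $0 < \eps \leq 1/12$. Assume that for all $n \geq 1$, for independent $\xi_1,\ldots,\xi_n$ with law $\nu$ and for every choice of signs,
$$\mathbb{P}\bigl(\xi_n^{\pm 1} \cdots \xi_1^{\pm 1} \in E_n\bigr) \leq \eps^n \; .$$
Then there are $1$-cocycles $\om_0, \om : \Gamma \times X \to \cG$ such that the following holds for $s \in \{a,b\}$.
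\begin{enumerate}
\item The map $x \mapsto \om_0(s,x)$ only depends on $x_e$ and has law $\nu$.
\item For a.e.\ $x$, $\om(s,x)$ belongs to the support of $\nu$, and $\mu\{x \mid \om(s,x) \neq \om_0(s,x)\} \leq 8\eps$.
\item For all $g \neq e$ and a.e.\ $x$, we have $\om(g,x) \notin E_{|g|}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the tree with vertex set $\Gamma$ and an edge from $g$ to $sg$ for $s \in \{a,b\}$. A \emph{segment} $\gamma$ is the edge set of a finite geodesic of length $|\gamma| \geq 1$. Given labels in $\cG$ on the edges, call $\gamma$ \emph{bad} if the product of the labels along $\gamma$ lies in $E_{|\gamma|}$. Here we multiply from right to left, and we invert the label of an edge that is crossed backwards. Since $E_n$ is symmetric, the direction of $\gamma$ plays no role.

Take independent random variables $\xi(f,j)$ with law $\nu$, for all edges $f$ and $j \geq 0$, and $r(\gamma,k)$ uniform in $[0,1]$, for all segments $\gamma$ and $k \geq 1$. By right translation, $\Gamma$ acts freely on the edges and on the segments. So we can identify the underlying probability space equivariantly with $X$, in such a way that the variables of the edges from $e$ to $a$ and from $e$ to $b$ are functions of $x_e$.

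Fix a sequence $(n_k)$ in which every positive integer occurs infinitely often. We \emph{inspect} $\gamma$ at stage $k$ if $|\gamma| = n_k$ and $r(\gamma,k) < r(\gamma',k)$ for all other segments $\gamma'$ of that length that meet $\gamma$. The segments inspected at one stage are disjoint, and almost surely each segment is inspected infinitely often. Start with the labels $\xi(f,0)$. Whenever an inspected segment is bad, we \emph{resample} it: on each of its edges, the current label $\xi(f,j)$ is replaced by $\xi(f,j+1)$.

We claim that the expected number of resamplings of $\gamma$ is at most $(2\eps)^{|\gamma|}$. Given a resampling at stage $k$, we build a finite tree with this resampling as its root. For $k' = k-1,\ldots,1$, each resampling at stage $k'$ whose segment meets that of a vertex already present is attached as a child to a deepest such vertex. If the segments of two vertices meet, the earlier vertex is strictly deeper. Retaining only the segment $\gamma_v$ of each vertex $v$, we get an \emph{admissible} tree: every child meets its parent, and distinct vertices of the same depth are disjoint.

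At the vertex $v$, the edge $f \in \gamma_v$ carried the label $\xi(f,j)$, where $j$ is the number of deeper vertices that contain $f$. These variables are determined by the admissible tree, and they are distinct for distinct pairs $(v,f)$. Since every $\gamma_v$ was bad, a given admissible tree arises with probability at most its \emph{weight} $\prod_v \eps^{|\gamma_v|}$. Distinct resamplings of $\gamma$ give distinct trees, because the number of vertices with segment $\gamma$ differs.

Let $w_d(\gamma)$ be the total weight of the admissible trees with root $\gamma$ and depth at most $d$. The children of the root are disjoint and each contains an edge of $\gamma$. So $w_0(\gamma) = \eps^{|\gamma|}$ and
$$w_{d+1}(\gamma) \leq \eps^{|\gamma|} \prod_{f \in \gamma} \Bigl(1 + \sum_{\gamma' \ni f} w_d(\gamma')\Bigr) \; .$$
For every edge $f$, we have
\begin{equation}\label{eq.count}
\sum_{\gamma \ni f} (2\eps)^{|\gamma|} = \sum_{n \geq 1} n \, 3^{n-1} (2\eps)^n = \frac{2\eps}{(1-6\eps)^2} \leq 8\eps < 1 \; .
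\end{equation}
By induction on $d$, we get that $w_d(\gamma) \leq (2\eps)^{|\gamma|}$, and the claim follows.

By the claim and \eqref{eq.count}, the label of each edge almost surely changes only finitely often, and it changes at all with probability at most $8\eps$. No segment is bad for the final labels, since every segment is inspected infinitely often. Define $\om_0(g,x)$, resp.\ $\om(g,x)$, as the product of the initial, resp.\ final, labels along the geodesic from $e$ to $g$. The procedure is equivariant, so these are $1$-cocycles with the stated properties.
\end{proof}

\subsection{Proof of Theorem \ref{thm.B}}

Let $\cF$ be the real Banach space of all maps $K : \Gamma \setminus \{e\} \to L^\infty(X)$ satisfying
$$K(g^{-1})(g \cdot x) = \overline{K(g)(x)} \quad\text{and}\quad \|K\| := \sum_{g \neq e} \|K(g)\|_\infty < \infty \; .$$
The \emph{defect} of a $1$-cocycle $\om$ with values in $\cU(pMp)$ is the map $K_\om(g) = \tau(\om(g,\cdot))$. It is again additive for direct sums.

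\begin{lemma}\label{lem.prescribe-cocycle}
Assume that $M$ has no amenable direct summand. Let $p \in M$ be a nonzero projection, let $K \in \cF$ with $\|K\| \leq \tau(p)/4$ and let $\delta > 0$. There are a projection $p' \leq p$ with $\tau(p-p') < \delta$ and a $1$-cocycle $\om : \Gamma \times X \to \cU(p'Mp')$ such that $K_\om \in \cF$ and $\|K_\om - K\| < \delta$.
\end{lemma}
\begin{proof}
For $h \neq e$ and $F \in L^\infty(X)$, let $[h;F]$ be the element of $\cF$ that is supported on $\{h,h^{-1}\}$ and has value $F$ at $h$. Since $\Gamma \actson X$ is essentially free, $X$ can be partitioned, up to a null set, into three Borel sets $B$ with $B \cap h \cdot B = \emptyset$. Every contraction in $L^\infty(X)$ is the mean of two unitaries. So the closed convex hull of the elements
\begin{equation}\label{eq.special2}
\tau(p) \, [h \, ; \phi 1_B] \quad\text{with $B \cap h \cdot B = \emptyset$, $|\phi| = 1$ and $\phi = 1$ outside $B$,}
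\end{equation}
contains the ball of radius $2\tau(p)/3$. As in the proof of Proposition \ref{prop.prescribe}, we may thus assume that $K$ is given by \eqref{eq.special2}.

Let $0 < \eps \leq 1/12$. By Lemma \ref{lem.rho}, take $p' \leq p$ with $\tau(p-p') < \eps$ and a simple map $u$ to $\cU(p'Mp')$ with $\rho(u) \leq \eps^3$. If $w$ is a product of $n$ independent copies of $u$ or $u^*$, then
$$\mathbb{E} \, |\tau(w)|^2 = (\tau \ot \tau)\bigl(\mathbb{E}(w \ot \overline{w})\bigr) \leq \eps^{3n} \; .$$
By Markov's inequality, Lemma \ref{lem.LLL} applies to the sets $E_n = \{w \mid |\tau(w)| > \eps^n\}$. We get a $1$-cocycle $\om_1$ with values in $\cU(p'Mp')$ and $\|K_{\om_1}\| \leq \sum_{n \geq 1} 4 \cdot 3^{n-1} \eps^n \leq 6\eps$.

Put $k(x) = h$ for $x \in B$ and $k(x) = e$ otherwise. Define $v(x) = \phi(x) \, \om_1(k(x),x)^*$ and consider the cohomologous cocycle
$$\om(g,x) = v(g \cdot x)^* \, \om_1(g,x) \, v(x) = \overline{\phi(g \cdot x)} \, \phi(x) \; \om_1\bigl(k(g \cdot x) \, g \, k(x)^{-1} \, , \, k(x) \cdot x\bigr) \; .$$
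For $g \neq e$, the element $k(g \cdot x) g k(x)^{-1}$ is one of $g$, $gh^{-1}$, $hg$, $hgh^{-1}$. It is trivial precisely when $g = h$ and $x \in B$, or $g = h^{-1}$ and $x \in h \cdot B$. These cases contribute $\tau(p') [h;\phi 1_B]$ to $K_\om$. The other cases contribute at most $4\|K_{\om_1}\|$ in norm. So $\|K_\om - K\| \leq 26\eps$, and it suffices to take $\eps$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.B}]
Assume that $M$ has no amenable direct summand. We construct increasing projections $q_n$ and $1$-cocycles $\om_n$ with values in $\cU(q_n M q_n)$ such that $0 < \tau(1-q_n) \leq (9/16)^n$ and $\|K_{\om_n}\| < \tau(1-q_n)/8$. Start with $q_0 = 0$. At stage $n$, take $p \leq 1-q_{n-1}$ of half the trace, and apply Lemma \ref{lem.prescribe-cocycle} with $K = -K_{\om_{n-1}}$ and $\delta = \tau(p)/8$. Add the resulting projection to $q_{n-1}$ and the resulting cocycle to $\om_{n-1}$. The required estimates follow as for \eqref{eq.induction}.

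The $\om_n$ converge pointwise in $\|\cdot\|_2$ to a $1$-cocycle $\om : \Gamma \times X \to \cU(M)$ with $\tau(\om(g,x)) = 0$ for all $g \neq e$ and a.e.\ $x$. Since $\om(g,x)\om(h,x)^* = \om(gh^{-1},h \cdot x)$, orthonormality follows.

Conversely, let $\om$ be such a cocycle. Put $P = L^\infty(X) \rtimes \Gamma$, with canonical unitaries $\lambda_g$. The representation $g \mapsto (\lambda_g \ot 1) \, \om(g,\cdot) \in \cU(P \ovt M)$ is annihilated by $\id \ot \tau$ for $g \neq e$. So it extends to an orthogonal embedding of $L(\Gamma)$, and Lemma \ref{lem.converse} applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm.C}}

Resampling destroys the independence on which Lemma \ref{lem.BV} relies. We get around this by applying that lemma after composing with Schoenberg's Gaussian embedding into a unit sphere. There, a change of the cocycle on a small set has a small effect.

\begin{proof}[Proof of Theorem \ref{thm.C}]
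Let $\vol$ be a left Haar measure on $G$ and $\lambda$ the left regular representation. Put $c_0 = \vol(S)/\vol(S^2)$ and $\theta = c_0/12$. Take $\delta$ as in Lemma \ref{lem.BV}, with $\delta^2 \leq \theta$, and put $\eps = \delta^2/128$.

Cover $S^2$ by $n_0$ left translates of $S$, so that $\vol(S^{n+1}) \leq n_0^n \vol(S)$. Let $\nu_0$ be the normalized restriction of $\vol$ to $S^2$. Its support is a neighborhood of $e$ that generates the nonamenable group $G$. So $\|\lambda(\nu_0)\| < 1$ by Kesten's theorem for locally compact groups \cite{BC73}. Choose $m \geq 1$ such that $\nu = \nu_0^{*m}$ satisfies $\sqrt{n_0} \, \|\lambda(\nu)\| \leq \eps$, and put $L = 2m$.

1.\ For $h \in S^n$, we have $\langle \lambda(h) 1_S, 1_{S^{n+1}} \rangle = \vol(S)$. So, for independent $\xi_i$ with law $\nu$,
$$\mathbb{P}\bigl(\xi_n^{\pm 1} \cdots \xi_1^{\pm 1} \in S^n\bigr) \leq \|\lambda(\nu)\|^n \, \bigl(\vol(S^{n+1})/\vol(S)\bigr)^{1/2} \leq \eps^n \; .$$
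Let $\om_0$ and $\om$ be given by Lemma \ref{lem.LLL}, with $E_n = S^n$. Then $\om(s,x) \in S^L$ for $s \in \{a,b\}$, and $\om(g,x) \notin S^{|g|}$ for $g \neq e$. This proves 1.

2.\ Take an open neighborhood $U$ of $e$ with $UU^{-1} \subset S$. For every $h \in G$, the $\Gamma$-translates of $X \times Uh$ are essentially disjoint. Countably many of the sets $X \times Uh$ cover $X \times G$. So $\Gamma \actson X \times G$ has a fundamental domain, and we have an ME embedding.

We claim that there is a constant $C$ with the following property. Let $\pi$ be a unitary representation of $G$ on a separable Hilbert space $\cH$, let $F \in L^2(X,\cH)$ with mean $F_0 \in \cH$, and put
$$\beta = \max_{s \in \{a,b\}} \Bigl( \int_X \|F(s \cdot x) - \pi(\om(s,x))F(x)\|^2 \, d\mu(x) \Bigr)^{1/2} .$$
Then
\begin{equation}\label{eq.poincare}
\|F - F_0\|_2 + \sup_{h \in S} \|\pi(h)F_0 - F_0\| \leq C \beta \; .
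\end{equation}
Apply the claim to the Koopman representation of a pmp action $G \actson Z$. It shows that invariant functions for the skew product \eqref{eq.skew} come from $G$-invariant functions on $Z$. It also shows that bounded almost invariant sequences are close to bounded sequences on $Z$ that are almost invariant, uniformly on compact subsets of $G$. So the skew product inherits ergodicity and strong ergodicity from $G \actson Z$. By Section \ref{sec.prelim-cocycles}, it only remains to prove the claim.

Fix $r > 4\beta/\delta$. By Schoenberg's theorem, there is a continuous map $J$ from $\cH$ onto a total set of unit vectors in a separable Hilbert space such that
$$\langle J(\xi),J(\xi') \rangle = \exp(-\|\xi-\xi'\|^2/r^2) \; .$$
The formula $\pi'(h)J(\xi) = J(\pi(h)\xi)$ defines a unitary representation of $G$, and $J$ is Lipschitz with constant $\sqrt{2}/r$. For $\zeta = J \circ F$ and $s \in \{a,b\}$, we get
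$$\Bigl( \int_X \|\zeta(s \cdot x) - \pi'(\om_0(s,x))\zeta(x)\|^2 \, d\mu(x) \Bigr)^{1/2} \leq \frac{\sqrt{2}\,\beta}{r} + 2\sqrt{8\eps} \leq \delta \; .$$
By Lemma \ref{lem.BV},
$$\int_{X \times X} \exp\bigl(-\|F(x)-F(x')\|^2/r^2\bigr) \, d\mu(x) \, d\mu(x') \geq 1-\theta \; .$$
Choose $x'$ for which the integral over $x$ is at least $1-\theta$, and put $\eta = F(x')$. Since $1-\exp(-1) > 1/2$, the set $X_1 = \{x \mid \|F(x) - \eta\| \leq r\}$ has measure at least $1-2\theta$.

Outside a set of measure at most $4\theta + 8\eps + \beta^2/r^2 \leq 5\theta < c_0/2$, we have
$$x \in X_1 \; , \quad a \cdot x \in X_1 \; , \quad \om(a,x) = \om_0(a,x) \; , \quad \|F(a \cdot x) - \pi(\om(a,x))F(x)\| \leq r \; .$$
Since $\om_0(a,\cdot)$ has law $\nu$, the set $E = \{h \in G \mid \|\pi(h)\eta - \eta\| \leq 3r\}$ satisfies $\nu(G \setminus E) < c_0/2$.

Let $h \in S$. Since $S \subset S^2 \cap hS^2$, the measure $\nu_0$ and its left translate $h\nu_0$ majorize a common measure of mass $c_0$. By convolution, the same holds for $\nu$ and $h\nu$. This common measure gives mass less than $c_0/2$ to the complements of both $E$ and $hE$. So $E \cap hE \neq \emptyset$, and we conclude that
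\begin{equation}\label{eq.almost}
\|\pi(h)\eta - \eta\| \leq 6r \quad\text{for all $h \in S$.}
\end{equation}

Finally, put $f(x) = \|F(x) - \eta\|$. Since $\om(s,x) \in S^L$ and $\beta \leq r$, it follows from \eqref{eq.almost} that $\|f(s \, \cdot) - f\|_2 \leq (6L+1)r$ for $s \in \{a,b\}$. The Bernoulli action of $\Gamma$ has spectral gap. So $\|f - \int f\|_2 \leq C_1 r$, where $C_1$ only depends on $L$. Since $f \leq r$ on $X_1$ and $\mu(X_1) \geq 1/2$, we get $\int f \leq (1+\sqrt{2}\,C_1) r$. Hence,
$$\|F_0 - \eta\| \leq \|F - \eta\|_2 = \|f\|_2 \leq (1+3C_1) \, r \; .$$
Together with \eqref{eq.almost}, this bounds the left hand side of \eqref{eq.poincare} by $(10+12C_1)r$. Letting $r$ decrease to $4\beta/\delta$ proves the claim.
\end{proof}

\end{document}
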